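# Horizontal vector fields on Seifert fiberings of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerlindl classified the Seifert fibered 3-manifolds that carry a vector field nowhere tangent to the fibers. We solve this problem in every dimension, for arbitrary exceptional fibers and without orientability assumptions. The answer consists of one equation and one congruence for a two-dimensional homology class of the base. In dimension three the equation is Hammerlindl's criterion. In every higher dimension the congruence is also needed. We also give a criterion for fibers of any dimension $k$ and codimension at least $k+3$.

## 1. Introduction

Let $M$ be a closed connected smooth manifold. A *Seifert fibering* of $M$ is a smooth foliation whose leaves, the *fibers*, are compact and have finite holonomy. The fibers are circles unless we say otherwise. Write $\pi:M\to B$ for the projection to the leaf space and $n$ for the codimension.

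A vector field is *horizontal* if it is nowhere tangent to the fibers. Write $TM=V\oplus Q$, where $V$ is tangent to the fibers. A horizontal vector field exists exactly when $Q$ has a nowhere zero section.

### Known results

Hammerlindl [H] solved the existence problem for 3-manifolds whose base has only cone points as singularities. His Theorems 1.1–1.4 rest on the following criterion [H, Theorem 4.5]. Suppose the base orbifold is not the torus or the Klein bottle. Then a horizontal vector field exists if and only if $M$ is orientable and there is a nonzero integer $d$ with
$$d\cdot e(M\to B)=\chi^{\rm orb}(B),\qquad d\beta_i\equiv-1\pmod{\alpha_i}\quad\text{for all } i. \tag{1}$$
Here $(\alpha_i,\beta_i)$ are the Seifert invariants and $e(M\to B)=-\sum\beta_i/\alpha_i$.

In higher dimensions the following partial results are known.

* Geoghegan and Nicas [GN] computed the Euler class of $Q$ for a fixed-point-free circle action on an oriented manifold. It is dual to an alternating sum of orbits. This gives a necessary condition.
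* Koschorke [K1] gave a complete normal bordism obstruction to a nowhere zero section in the stable range. In [K2] he evaluated it for the pullback of the tangent bundle of a manifold. This covers fiberings with no exceptional fibers when $\dim M<2n-2$.
* Konstantis [Kon] and Jung and Rot [JR] described the secondary obstruction for spin bundles of rank $n\ge4$ over $(n+1)$-manifolds.

### The main theorem

Each point $b\in B$ has an orbifold chart $\mathbb R^n/G$, where $G\subset O(n)$ is the holonomy group of the fiber $F_b$. Call $a(b)=|G|$ the *multiplicity*. The *strata* of $B$ are the connected components of the level sets of $a$. They are manifolds, and there are finitely many of them.

For a stratum $S$, let $a_S$ be its multiplicity and $F_S$ a fiber over it. Let $\chi_c(S)$ be its compactly supported Euler characteristic, that is, the alternating count of its open cells. Homology groups of $B$ and $\chi(B)=\sum_S\chi_c(S)$ always refer to the underlying space.

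Let $A$ be the abelian group with one generator $\delta_S$ for each stratum and relations
$$\delta_S=\frac{a_{S'}}{a_S}\,\delta_{S'}\qquad\text{whenever $S'$ meets the closure of $S$.}$$
Put
$$\widehat\chi(B)=\sum_S\chi_c(S)\,\delta_S\in A .$$
The homomorphism $A\to\mathbb Q$, $\delta_S\mapsto1/a_S$, sends $\widehat\chi(B)$ to $\chi^{\rm orb}(B)$.

The line bundle $V$ is orientable over the preimage of each chart. Its local orientations therefore define a class $w\in H^1(B;\mathbb Z/2)$ and a local system $\mathbb Z^w$ on $B$. We use the same symbols for their pullbacks.

Let $W\simeq B$ be the mapping cylinder of $\pi$. Lemma 2 identifies $H_2(W,M;\mathbb Z^w)$ with $A$, in such a way that $\delta_S$ is the cone on $F_S$. The sequence of the pair $(W,M)$ becomes
$$H_2(M;\mathbb Z^w)\xrightarrow{\ \pi_*\ }H_2(B;\mathbb Z^w)\xrightarrow{\ \mathbf e\ }A\xrightarrow{\ \partial\ }H_1(M;\mathbb Z^w). \tag{2}$$
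This defines the homomorphism $\mathbf e$. For a circle bundle, $A=\mathbb Z$ and $\mathbf e$ is evaluation of the twisted Euler class of the bundle.

**Theorem A.** *A Seifert fibering of a closed connected manifold of dimension $n+1\ge3$ has a horizontal vector field if and only if there is a class $d\in H_2(B;\mathbb Z^w)$ such that*
$$\mathbf e(d)=\widehat\chi(B)\qquad\text{and}\qquad\langle w^2,d\rangle\equiv\chi(B)\pmod 2 .$$
*In dimension three the congruence may be omitted. In each dimension at least four it may not.*

Section 6 recovers (1) from this theorem. It also treats the 3-manifolds whose base has mirror curves, which [H] excludes.

**Corollary B.** *Let $M$ be Seifert fibered, with $\dim M\ge3$. When the fibers are oriented, put $E=\sum_S\chi_c(S)[F_S]\in H_1(M;\mathbb Z)$.*

1. *If the fibers are oriented, a horizontal vector field exists if and only if $E=0$ and $\chi(B)$ is even.*
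2. *If $M$ is orientable and $\dim M$ is even, one always exists.*
3. *If $M$ and the fibers are oriented and $\dim M\equiv3\pmod4$, one exists if and only if $E=0$.*
4. *If $M$ and the fibers are oriented and $\dim M\equiv1\pmod4$, one exists if and only if $E=0$ and the Kervaire semicharacteristic $\sum_i\dim H^{2i}(M;\mathbb Q)$ is even.*

The necessity of the semicharacteristic condition is due to Atiyah [At].

The next result is an analogue of [H, Theorem 1.1]. Let $L(p;q_1,\dots,q_m)$ be the quotient of $S^{2m-1}\subset\mathbb C^m$ by $(z_j)\mapsto(e^{2\pi iq_j/p}z_j)$, where $m\ge2$ and each $q_j$ is prime to $p$.

**Corollary C.** *Fiber $L(p;q_1,\dots,q_m)$ by the flow $(z_j)\mapsto(e^{ic_jt}z_j)$, where the $c_j$ are nonzero integers. A horizontal vector field exists if and only if*
$$m\text{ is even}\qquad\text{and}\qquad\sum_j\operatorname{sgn}(c_j)\,q_j^{-1}\equiv0\pmod p .$$

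### Fibers of higher dimension

For fibers of dimension $k$, let $\Omega_k(M;V)$ be the bordism group of closed $k$-manifolds $Z$ equipped with a map $g:Z\to M$ and a stable isomorphism $TZ\cong g^*V$. Each fiber $F$ defines a class in this group, since $TF=V|_F$.

**Theorem D.** *A Seifert fibering with $k$-dimensional fibers and codimension $n\ge k+3$ has a horizontal vector field if and only if*
$$\sum_S\chi_c(S)\,[F_S]=0\quad\text{in }\Omega_k(M;V).$$

**Corollary E.** *Let a Lie group $K$ of dimension $k$ act smoothly with finite stabilizers on a closed $k$-connected manifold of dimension at least $2k+3$.*

1. *If $K$ is a torus, a vector field nowhere tangent to the orbits exists if and only if $k\ge4$ or $\chi(B)$ is even.*
2. *If $K=SU(2)$, one exists if and only if $\sum_S\chi_c(S)\,c(\Gamma_S)\equiv0\pmod{24}$. Here $\Gamma_S$ is the stabilizer of a point over $S$, and $c(\Gamma)$ is the number of conjugacy classes of $\Gamma$.*

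**What is new.** To my knowledge, Theorem A is the first necessary and sufficient criterion for general Seifert fiberings above dimension three. It evaluates the secondary obstruction, including its indeterminacy, for arbitrary exceptional fibers and with no orientability or spin hypothesis. It includes dimension four, which is outside the stable range. Theorem D extends the formula of [K2] to fiberings with exceptional fibers.

The proofs study zero sets of transverse sections, following Pontryagin and Koschorke. We use classical obstruction theory with local coefficients as in [St, Part III].

## 2. A section adapted to the strata

In this section the fibers may have any dimension.

By Reeb stability, $F_b$ has a saturated neighborhood $(\widetilde F_b\times\mathbb R^n)/G$, where $\widetilde F_b\to F_b$ is the holonomy covering. In the chart $\mathbb R^n/G$, the points of multiplicity $a(b)$ form the fixed subspace $(\mathbb R^n)^G$. The multiplicity of any other point is a proper divisor of $a(b)$. In particular, $\pi$ is a fiber bundle over each stratum.

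Give the orbifold $B$ a Riemannian metric. The gradient of a smooth function on $B$ is $G$-invariant in each chart, so it is tangent to the strata.

Call a critical point *stable* if it is nondegenerate and its Hessian is positive definite on the orthogonal complement of $(\mathbb R^n)^G$. Write $\lambda(p)$ for the Morse index of $p$. Such critical points appear in equivariant Morse theory; see Mayer [Ma] and Bao and Lawson [BL]. We include a proof of the facts we need.

**Lemma 1.** *There is a smooth function $f:B\to\mathbb R$ whose critical points are all stable and have distinct values. For every stratum $S$,*
$$\sum_{p\in S\cap\operatorname{Crit}f}(-1)^{\lambda(p)}=\chi_c(S).$$

*Proof.* The sets $B_j=\{b:a(b)\ge j\}$ are closed, and they are empty for large $j$. By descending induction on $j$, we construct a function near $B_j$ with finitely many critical points, all stable and all in $B_j$.

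Suppose $f$ is such a function on a neighborhood $U$ of $B_{j+1}$. Let $T=B_j\setminus B_{j+1}$, a disjoint union of strata. The gradient is tangent to $T$, so $f|_{T\cap U}$ has no critical points. Choose an open set $U'\supset B_{j+1}$ with $\overline{U'}\subset U$. Then $T\setminus U'$ is compact. So there is a Morse function $h$ on $T$ that agrees with $f$ near $T\cap\overline{U'}$ and has finitely many critical points.

Cover $T\setminus U'$ by finitely many charts centered on $T$. In each, use coordinates $(y,v)$ with $y\in(\mathbb R^n)^G$ and $v$ in the orthogonal complement, and take the function $h(y)+|v|^2$. Combine these functions with $f|_{U'}$ by a partition of unity. Choose the partition so that only $f$ is used near $B_{j+1}$, and only one chart is used near each critical point of $h$.

The resulting function restricts to $h$ on $T$. Its critical points in $B_j$ are the old ones and those of $h$. They are stable, hence isolated, so we can shrink the neighborhood to exclude all other critical points. At $j=1$ the function is defined on all of $B$. Adding small bump functions that are constant near the critical points makes the critical values distinct.

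For the formula, consider the set of points whose upward gradient trajectory converges to $p$. By stability, this set is an open $\lambda(p)$-cell contained in the stratum of $p$. These cells partition $B$. The union of the cells with $f(p)\le c$ is closed, because it is the set of points on whose entire trajectory $f\le c$. Thus each stratum has a closed filtration whose successive differences are its cells. The formula follows from additivity of $\chi_c$. ∎

Fix such an $f$. Since $Q\cong TM/V$ is the pullback of the tangent orbibundle of $B$, the gradient of $f$ lifts to a section $s_0$ of $Q$. This section is transverse to zero, and its zero set is the union of the critical fibers $F_p$.

Along $F_p$, the derivative $Ds_0:V\oplus Q\to Q$ vanishes on $V$ and is the Hessian on $Q$. Split $Q|_{F_p}=Q^-\oplus Q^+$ into the negative and positive eigenbundles. By stability the holonomy acts trivially on $Q^-$. Hence
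$$Q^-\text{ is trivial of rank }\lambda(p),\qquad Ds_0|_Q\simeq(-1_{Q^-})\oplus1_{Q^+}, \tag{3}$$
where $\simeq$ denotes homotopy through bundle automorphisms.

## 3. The group $A$

In Sections 3–6 the fibers are circles.

A *$w$-orientation* of a manifold mapping to $M$ or $W$ is an isomorphism of its orientation local system with the pullback of $\mathbb Z^w$. It determines a fundamental class with coefficients in $\mathbb Z^w$.

Every fiber has a canonical $w$-orientation, since $TF_b=V|_{F_b}$. The cone $D_b\subset W$ on $F_b$ is a disc. It therefore defines a class $\delta_b\in H_2(W,M;\mathbb Z^w)$ with $\partial\delta_b=[F_b]$.

**Lemma 2.** *The assignment $\delta_S\mapsto\delta_b$, for $b\in S$, defines an isomorphism $\varphi:A\to H_2(W,M;\mathbb Z^w)$.*

*Proof.* Over a chart centered at $b'$, the pair $(W,M)$ deformation retracts onto $(D_{b'},F_{b'})$. For $b$ in this chart, the retraction makes $F_b$ a covering of $F_{b'}$ of degree $a(b')/a(b)$. Hence
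$$\delta_b=\frac{a(b')}{a(b)}\,\delta_{b'}, \tag{4}$$
already in the homology of the pair over the chart. So $\delta_b$ is constant on strata, and $\varphi$ is well defined.

Let $(W^c,M^c)$ be the part of the pair over $\{f\le c\}$. The usual deformations of Morse theory lift to fiber-preserving deformations of $M$. The descending disc of a critical point $p$ lies in one stratum, so $\pi$ is trivial over it. Therefore, as $c$ passes $f(p)$, the pair changes up to homotopy by attaching $D^{\lambda(p)}\times(D_p,F_p)$ along $\partial D^{\lambda(p)}\times(D_p,F_p)$. This is one relative cell of dimension $\lambda(p)+2$.

It follows that $H_2(W,M;\mathbb Z^w)$ has a presentation with one generator $\delta_p$ for each local minimum $p$. Each critical point of index one gives one relation $\delta_{b_+}=\delta_{b_-}$, where $b_\pm$ are the ends of its descending arc. These two ends lie in the same stratum.

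To express a class $\delta_b$ in the generators, follow the downward flow from $b$ to a critical point. This point lies in the closure of the stratum of $b$. If it is not a local minimum, move slightly down within its own stratum and repeat. The process ends at a local minimum $p$, and (4) gives
$$\delta_b=\frac{a(p)}{a(b)}\,\delta_p$$
in the sublevel pair. The defining relations of $A$ give the same equation for the generators of the corresponding strata.

Sending each generator $\delta_p$ to the generator of its stratum therefore respects the relations and defines a surjection $\varphi':H_2(W,M;\mathbb Z^w)\to A$. Since $\varphi\varphi'$ is the identity, both maps are isomorphisms. ∎

## 4. A parity formula

For a closed $w$-oriented surface $Y$, the class $w$ pulls back to $w_1(Y)$. Hence
$$\langle w^2,[Y]\rangle=\langle w_1(Y)^2,[Y]\rangle\equiv\chi(Y)\pmod2. \tag{5}$$

Let $\alpha$ be an automorphism with positive determinant of a vector bundle $\xi$ over a closed 1-manifold $Z$. Its mapping torus is a bundle $\xi_\alpha$ over $Z\times S^1$. Put
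$$\tau(\alpha)=\langle w_2(\xi_\alpha),[Z\times S^1]\rangle\in\mathbb Z/2 .$$
This number depends only on the homotopy class of $\alpha$ and vanishes for the identity. It is unchanged by inverting $\alpha$ or by adding the identity of a trivial bundle. If $\xi$ is trivial of rank at least three, it counts modulo 2 the components on which $\alpha$ is a noncontractible loop of matrices.

We need one more property. Suppose $Z$ is a two-sided curve system in a closed surface $Y$, and $\xi$ is a bundle over $Y$. Let $\xi'$ be obtained by cutting $\xi$ along $Z$ and regluing by $\alpha$. Then
$$\langle w_2(\xi'),[Y]\rangle=\langle w_2(\xi),[Y]\rangle+\tau(\alpha). \tag{6}$$
To see this, attach $Z\times I\times I$ to $Y\times I$ along two parallel collars of $Z$ in $Y\times\{1\}$, using $\alpha$ for the bundle on one collar. The result is a bordism from $(Y,\xi)$ to $(Y,\xi')\sqcup(Z\times S^1,\xi_\alpha)$. Stiefel–Whitney numbers are bordism invariants, so (6) follows.

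Now let $s$ be a transverse section of $Q$ with zero set $Z=Z(s)$. A projection $\rho:TM|_Z\to TZ$ gives an isomorphism over $Z$,
$$\Psi=(\rho,Ds):V\oplus Q\longrightarrow TZ\oplus Q .$$
The choice of $\rho$ is unique up to homotopy. Taking determinants, we find an isomorphism $\psi:V|_Z\to TZ$, unique up to positive scaling, for which
$$\alpha_s=(\psi^{-1}\oplus1)\circ\Psi$$
has positive determinant. The isomorphism $\psi$ gives $Z$ a $w$-orientation. The class $[Z]\in H_1(M;\mathbb Z^w)$ is, up to sign, Poincaré dual to the twisted Euler class of $Q$. Put $\tau(s)=\tau(\alpha_s)$.

For the section $s_0$, formula (3) gives $\psi=(-1)^{\lambda(p)}$ on $F_p$, and
$$\alpha_{s_0}\simeq(-1)^{\lambda(p)}1_V\oplus(-1_{Q^-})\oplus1_{Q^+}.$$
On the trivial bundle $V\oplus Q^-$ this is a constant matrix of determinant one. So $\alpha_{s_0}$ is homotopic to the identity, and
$$Z(s_0)=\sum_p(-1)^{\lambda(p)}F_p,\qquad\tau(s_0)=0. \tag{7}$$
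By Lemma 1, the twisted Euler class of $Q$ is dual, up to sign, to $\partial\widehat\chi(B)$. In the oriented case this is the formula of [GN].

**Lemma 3.** *Let $s,s'$ be transverse sections of $Q$. Let $\Sigma\subset M\times I$ be the zero set of a transverse homotopy from $s$ to $s'$ that is stationary near its ends. Then $\Sigma$ is a $w$-oriented surface with $\partial\Sigma=Z(s')-Z(s)$, and*
$$\chi(\Sigma)\equiv\tau(s)+\tau(s')\pmod2 .$$

*Proof.* As above, the derivative of the homotopy gives an isomorphism over $\Sigma$,
$$\Phi:\mathbb R\oplus V\oplus Q\longrightarrow T\Sigma\oplus Q ,$$
where $\mathbb R$ is the direction of $I$. Over $Z=\partial\Sigma$ we have $T\Sigma=\mathbb R\oplus TZ$, and we may take $\Phi=1\oplus\Psi$ there. Taking determinants gives the $w$-orientation and the boundary formula.

Let $Y$ be the double of $\Sigma$ and $r:Y\to\Sigma$ the folding map. Every mod 2 class of degree two pulled back by $r$ vanishes on $[Y]$.

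Define a plane bundle $P$ over $Y$ by taking $T\Sigma$ on the first half and $\mathbb R\oplus V$ on the second, glued by $1\oplus\psi$. The section $(1,0)$ on the second half extends over the first half as a vector field transverse to $\partial\Sigma$. The boundary components are circles, so its index sum is $\chi(\Sigma)$ whichever way it points along each of them. Thus
$$\langle w_2(P),[Y]\rangle\equiv\chi(\Sigma).$$

By means of $\Phi$, the bundle $P\oplus r^*Q$ is obtained from $r^*(\mathbb R\oplus V\oplus Q)$ by regluing along $Z$ with $1\oplus\alpha_s$ and $1\oplus\alpha_{s'}$. These maps have positive determinant, so $w_1(P)=r^*w_1(V)$. The Whitney formula and (6) now give
$$\langle w_2(P),[Y]\rangle=\langle w_2(P\oplus r^*Q),[Y]\rangle=\tau(s)+\tau(s').\qquad∎$$

## 5. Proof of Theorem A

Triangulate $M$. Fix a smooth closed ball $D$ in the interior of a top-dimensional simplex, and put $M_0=M\setminus\operatorname{int}D$. The space $M_0$ has the homotopy type of an $n$-dimensional complex.

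Call a transverse section $s$ *concentrated* if $Z(s)\subset\operatorname{int}D$. For such a section put
$$\iota(s)=\#Z(s)+\tau(s)\in\mathbb Z/2,$$
where $\#$ counts components.

### Step 1. The class associated with a concentrated section

Let $s$ be concentrated, and let $\Sigma$ be the zero surface of a homotopy from $s_0$ to $s$, as in Lemma 3. Project $\Sigma$ to $M$. Cap each critical fiber $F_p$ with its cone $D_p$, and cap each component of $Z(s)$ with a singular disc in $D$.

The $w$-orientation extends over the discs. We obtain a closed $w$-oriented surface $\widehat\Sigma\to W$, and hence a class $d_s\in H_2(B;\mathbb Z^w)$. By (7) and Lemma 1,
$$\mathbf e(d_s)=\sum_p(-1)^{\lambda(p)}\delta_p=\widehat\chi(B). \tag{8}$$
By Lemma 1, the number of critical points is congruent to $\chi(B)$ modulo 2. So (5), (7) and Lemma 3 give
$$\langle w^2,d_s\rangle\equiv\chi(\widehat\Sigma)\equiv\tau(s)+\chi(B)+\#Z(s)\equiv\chi(B)+\iota(s). \tag{9}$$

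A nowhere zero section is concentrated and has $\iota=0$. Equations (8) and (9) therefore prove that the conditions of Theorem A are necessary.

### Step 2. The primary obstruction

Conversely, suppose $\mathbf e(d)=\widehat\chi(B)$. Exactness of (2) gives $\partial\widehat\chi(B)=0$, so the twisted Euler class of $Q$ vanishes.

If $n=2$, the unit sphere bundle of $Q$ has fiber $S^1=K(\mathbb Z,1)$. There is then no further obstruction, and a horizontal vector field exists.

From now on let $n\ge3$, and assume also that $\langle w^2,d\rangle\equiv\chi(B)$. Since the Euler class vanishes, $Q|_{M_0}$ has a nowhere zero section. Extend it to a concentrated section $s$.

### Step 3. There is a concentrated section $s'$ with $\iota(s')=0$

By (8) and (2), there is $x\in H_2(M;\mathbb Z^w)$ with $\pi_*x=d-d_s$. Since $TM=V\oplus Q$, the Poincaré dual of $x$ lies in $H^{n-1}(M;\mathbb Z^Q)$, where $\mathbb Z^Q$ is the orientation system of $Q$.

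The primary difference of two nowhere zero sections of $Q|_{M_0}$ lies in $H^{n-1}(M_0;\mathbb Z^Q)$. Every class in this group is the difference between $s$ and some other such section. Indeed, replace $M_0$ by an $n$-complex and alter $s$ on the $(n-1)$-cells by a representing cocycle. The obstruction cochain on the $n$-cells changes by the coboundary of this cocycle, which is zero. So the altered section extends.

Choose a nowhere zero section on $M_0$ whose difference from $s$ is the restriction of the dual of $x$. Extend it to a concentrated section $s'$.

Let $\Sigma'$ be the zero surface of a homotopy from $s$ to $s'$. Project it to $M$ and cap all its boundary circles in $D$. This gives a closed $w$-oriented surface $\widehat\Sigma'\to M$.

Modulo 2, the value of the primary difference on an $(n-1)$-cycle $c$ in $M_0$, in general position, is the number of zeros of the homotopy on $c\times I$. This number is the intersection number of $c$ with $\widehat\Sigma'$. Every class in $H_{n-1}(M;\mathbb Z/2)$ is represented in $M_0$, so $[\widehat\Sigma']\equiv x$ modulo 2. By (5) and Lemma 3,
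$$\langle w^2,x\rangle\equiv\chi(\Sigma')+\#Z(s)+\#Z(s')\equiv\iota(s)+\iota(s').$$
Together with (9), this gives
$$\iota(s')\equiv\chi(B)+\langle w^2,d_s\rangle+\langle w^2,x\rangle\equiv\chi(B)+\langle w^2,d\rangle\equiv0 .$$

### Step 4. The case $n\ge4$

For any $n\ge3$, trivialize $V$ and $Q$ over $D$. The restriction $s'|_{\partial D}$ defines an *index* in $\pi_n(S^{n-1})$. The suspension of the index lies in $\pi_{n+1}(S^n)=\mathbb Z/2$. It is represented by the link $Z(s')\subset D$, with the normal framing given by $Ds'$.

Pontryagin's formula [P] computes this class; see also [Kon, §1]. For a framed link in $\mathbb R^{n+1}$, the tangent vector and the normal frame give a loop of matrices on each component. The class of the link is the number of components plus the number of these loops that are noncontractible, modulo 2.

In our case the loops are given by $\alpha_{s'}^{-1}$. The suspended index is therefore $\iota(s')=0$.

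For $n\ge4$, suspension $\pi_n(S^{n-1})\to\pi_{n+1}(S^n)$ is an isomorphism. So the index vanishes, and $s'|_{M_0}$ extends over $D$ without zeros.

### Step 5. The case $n=3$ with $M$ nonorientable

Suspension $\pi_3(S^2)=\mathbb Z\to\pi_4(S^3)$ is reduction modulo 2. By Step 4, the index of $s'$ is even.

A reflection of $S^2$ acts trivially on $\pi_3(S^2)$, because composing with a self-map of $S^2$ multiplies the Hopf invariant by the square of its degree. The obstruction class of $s'$ on the 3-skeleton therefore lies in the untwisted group $H^4(M;\mathbb Z)$. Since $M$ is nonorientable, this group is $\mathbb Z/2$.

The obstruction cocycle takes an even value on the simplex containing $D$ and vanishes on all other simplices. It is therefore a coboundary. After altering $s'$ on the 3-cells, we can extend it to a nowhere zero section on $M$.

### Step 6. The case $n=3$ with $M$ orientable

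Here we construct a horizontal vector field directly. Both $TM$ and $V$ are orientable along each fiber. So every holonomy group is a cyclic subgroup of $SO(3)$, and the singular set of $B$ is a closed 1-manifold.

Choose a nowhere zero vector field on this 1-manifold. Using charts and a partition of unity, extend it to a vector field $X$ on $B$. After a perturbation, $X$ has finitely many zeros, all nondegenerate and all in the nonsingular part.

Satake's Poincaré–Hopf theorem [Sa] says that the indices of a vector field on $B$ with isolated zeros, weighted by $1/a(b)$, sum to $\chi^{\rm orb}(B)$. Thus $X$ and $-X$ have the same index sum. In dimension three their indices are opposite, so the sum is zero.

The nonsingular part of $B$ is connected. Enclose all the zeros in one ball there and cancel them. The resulting vector field lifts to a nowhere zero section of $Q$.

This proves the criterion in Theorem A. The final assertion of the theorem is proved in §6.2. ∎

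## 6. Consequences and examples

### 6.1. Dimension three

Let $M$ be orientable, with Seifert invariants $(\alpha_1,\beta_1),\dots,(\alpha_r,\beta_r)$ in the conventions of [H]. The group $A$ is generated by $\delta_0,\dots,\delta_r$, with relations $\alpha_i\delta_i=\delta_0$, and
$$\widehat\chi(B)=(\chi(B)-r)\,\delta_0+\sum_{i=1}^r\delta_i .$$

Here $w=w_1(B)$, so $H_2(B;\mathbb Z^w)$ is infinite cyclic, generated by $[B]$. The Seifert invariants are defined using a section over the complement of $r$ discs. Over the boundary of the $i$-th disc, this section is homologous in the $i$-th solid torus to $-\beta_i$ times the core. Hence $\mathbf e([B])=-\sum\beta_i\delta_i$.

The group $A$ embeds in $\mathbb Q\oplus\bigoplus_i\mathbb Z/\alpha_i$. The first coordinate is the homomorphism to $\mathbb Q$ from Section 1, and the others record the coefficients of the $\delta_i$. In these coordinates, the equation $\mathbf e(d[B])=\widehat\chi(B)$ is exactly (1). The solution $d=0$ occurs precisely for circle bundles over the torus or the Klein bottle.

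Now let $M$ be nonorientable. Either $B$ has mirror boundary, or $w\ne w_1(B)$. In both cases $H_2(B;\mathbb Z^w)=0$, and the criterion is $\widehat\chi(B)=0$. This excludes cone points, since their coefficients are $1$ modulo $\alpha_i$. It then says that $\chi(B)=0$.

So a nonorientable Seifert fibered 3-manifold has a horizontal vector field exactly when its base has no cone points and is a torus, a Klein bottle, or an annulus or Möbius band with mirror boundary.

### 6.2. The congruence is needed in every dimension at least four

In each example below, $w=0$, the equation $\mathbf e(d)=\widehat\chi(B)$ is solvable, and $\chi(B)$ is odd. So none of them has a horizontal vector field.

* **Even dimension $n+1\ge4$.** Take the mapping torus of a reflection of $S^n$, with its suspension flow. The base is $D^n$. Its interior has $\chi_c=-1$, and its boundary has $\chi_c=2$ and multiplicity two. Thus $\widehat\chi(B)=0$, while $\chi(B)=1$.
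* **Dimension $4j+1\ge5$.** Take the Hopf fibration $S^{4j+1}\to\mathbb{CP}^{2j}$.
* **Dimension $4j+3\ge7$.** Take $S^{4j+1}\times\mathbb{RP}^2\to\mathbb{CP}^{2j}\times\mathbb{RP}^2$.

In the last two cases the fiber is null-homologous, so the equation is solvable by (2).

The term $\langle w^2,d\rangle$ also matters. Let $N_r\to\mathbb{RP}^2$ be the circle bundle with orientable total space and Euler number $r$. Let $\Sigma_g$ be the closed orientable surface of genus $g$, and consider
$$N_r\times\Sigma_g\to\mathbb{RP}^2\times\Sigma_g .$$
The projection of a class $d$ to $H_2(\mathbb{RP}^2;\mathbb Z^w)=\mathbb Z$ can be any integer $t$. The conditions of Theorem A say that $rt=2-2g$ and that $t$ is even.

The Euler class of $Q$ thus vanishes exactly when $r\mid2g-2$, but a horizontal vector field exists exactly when $r\mid g-1$. For example, $N_2\times S^2$ has none, although its Euler class vanishes and $\chi(B)$ is even.

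### 6.3. Proof of Corollary B

Part 1 follows from Theorem A and the sequence (2), because $w=0$ and $\partial\widehat\chi(B)=E$.

For part 2, the codimension $n$ is odd and each holonomy group is generated by some $g\in SO(n)$. The fixed subspace of any power of $g$ is odd-dimensional, and $g$ preserves its orientation. In particular, all strata are odd-dimensional.

Let $S$ be a stratum of multiplicity $j$, and let $C$ be the component of the closed set $\{b:j\mid a(b)\}$ that contains $S$. In a chart centered at $b\in C$, this set is $\operatorname{Fix}(g^{a(b)/j})/\langle g\rangle$. Hence $C$ is a closed odd-dimensional rational homology manifold, and $\chi(C)=0$.

The set $C$ is a union of strata. Those of lower dimension than $C$ have codimension at least two, so their complement in $C$ is connected. Those of top dimension are open in $C$, so there is only one. Every stratum of multiplicity $j$ in $C$ has top dimension. Thus all strata of $C$ other than $S$ have multiplicity greater than $j$.

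Descending induction on $j$ now gives $\chi_c(S)=0$ for every stratum. Hence $\widehat\chi(B)=0$ and $\chi(B)=0$, and Theorem A applies with $d=0$.

For parts 3 and 4, $B$ is an oriented rational homology manifold of even dimension $n$. If $n\equiv2\pmod4$, Poincaré duality makes $\chi(B)$ even. Part 3 then follows from part 1.

Let $n=4j$. In the rational Gysin sequence, let $u$ be multiplication by the Euler class on $H^*(B;\mathbb Q)$. The sequence gives
$$\sum_i\dim H^{2i}(M;\mathbb Q)=\dim H^*(B;\mathbb Q)-\operatorname{rank}u .$$
By duality, $u$ has the same rank on $H^i$ as on $H^{n-2-i}$. On the remaining group $H^{2j-1}$, its rank is that of a skew-symmetric form. So $\operatorname{rank}u$ is even, and the semicharacteristic is congruent to $\chi(B)$ modulo 2. Part 4 follows from part 1. ∎

In particular, when $H_1(M;\mathbb Z)=0$, the existence of a horizontal vector field depends only on $M$ and not on the fibering.

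### 6.4. Proof of Corollary C

The function $\sum_jj|z_j|^2$ descends to the lens space and is constant on fibers. Its critical set consists of the images of the $m$ coordinate circles. Each is nondegenerate of even index.

Orient the $j$-th of these circles by the flow. It then represents $\operatorname{sgn}(c_j)q_j^{-1}$ in $H_1=\mathbb Z/p$. The gradient is a transverse section of $Q$, so $E$ is the sum of these classes.

The lens space has dimension $2m-1$ and semicharacteristic $1$. Parts 3 and 4 of Corollary B give the result. ∎

## 7. Fibers of higher dimension

We use the following theorem of Koschorke [K1, §3]. Let $Q$ be a vector bundle of rank $n$ over a closed manifold $M$ with $\dim M<2n-2$. Let $Z$ be the zero set of a transverse section. Then $Q$ has a nowhere zero section if and only if $Z$, with its inclusion in $M$ and the induced stable isomorphism $TZ\oplus Q|_Z\cong TM|_Z$, is null-bordant.

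*Proof of Theorem D.* The hypothesis $n\ge k+3$ is equivalent to $\dim M<2n-2$. Choose a bundle $Q'$ and a trivialization of $Q\oplus Q'$. Adding $Q'$ identifies Koschorke's bordism group with $\Omega_k(M;V)$.

Apply his theorem to the section $s_0$ of Section 2. By (3), the stable isomorphism on $F_p$ differs from the canonical one by $-1$ on a trivial summand of rank $\lambda(p)$. Stabilize by a further copy of $\mathbb R^{\lambda(p)}$ and rotate this summand onto the new copy. The difference then becomes reflection in $\lambda(p)$ stabilizing coordinates.

Each such reflection reverses the bordism class. So the obstruction is
$$\sum_p(-1)^{\lambda(p)}[F_p].$$
Since $\pi$ is a bundle over each stratum, a path in a stratum gives a bordism between the fibers over its ends. By Lemma 1, the obstruction equals $\sum_S\chi_c(S)[F_S]$. ∎

*Proof of Corollary E.* A basis of the Lie algebra of $K$ trivializes $V$. Since $M$ is $k$-connected, $\Omega_k(M;V)$ is the stable stem $\pi_k^s$. The class of an orbit is that of $K/\Gamma$ with its invariant framing.

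If $K$ is a torus, each orbit is a $k$-torus with an invariant framing. It represents $\eta^k$, which has order two for $1\le k\le3$ and vanishes for $k\ge4$. This proves part 1.

The invariantly framed group $SU(2)=S^3$ represents a generator $\nu$ of $\pi_3^s=\mathbb Z/24$. For part 2 it suffices to show that $[S^3/\Gamma]=c(\Gamma)\nu$. This computation is known (see Seade [Se]), and we recall the argument.

Let $\Gamma$ act on $\mathbb H$ by right multiplication. The framing of $S^3/\Gamma$ is $q\mapsto(\mathbf iq,\mathbf jq,\mathbf kq)$. Let $X$ be the part of the minimal resolution of $\mathbb H/\Gamma=\mathbb C^2/\Gamma$ that lies over the unit ball. We use two classical facts about this resolution. The invariant holomorphic volume form extends over it without zeros. Its exceptional divisor is a tree of $c(\Gamma)-1$ spheres [Mc], so $\chi(X)=c(\Gamma)$.

The volume form gives $TX$ the structure group $SL(2,\mathbb C)$. Since $SL(2,\mathbb C)/SU(2)$ is contractible, the quaternionic structure near $\partial X$ extends over $X$.

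Choose a vector field $v$ on $X$ that is radial near $\partial X$ and has exactly $c(\Gamma)$ zeros, all radial sources. Remove a small ball around each zero. On the remaining manifold, the frame $(v,\mathbf iv,\mathbf jv,\mathbf kv)$ is a framed bordism from $c(\Gamma)$ copies of the invariantly framed $S^3$ to $S^3/\Gamma$. Part 2 now follows from Theorem D. ∎

## References

[At] M. F. Atiyah, *Vector fields on manifolds*, Arbeitsgemeinschaft für Forschung des Landes Nordrhein-Westfalen, Heft 200, 1970.

[BL] E. Bao and T. Lawson, *Morse homology and equivariance*, arXiv:2409.04694.

[GN] R. Geoghegan and A. Nicas, *A Hochschild homology Euler characteristic for circle actions*, arXiv:math/9810151.

[H] A. Hammerlindl, *Horizontal vector fields and Seifert fiberings*, arXiv:1803.09922.

[JR] M. Jung and T. O. Rot, *A geometric computation of cohomotopy groups in co-degree one*, arXiv:2307.03805.

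[Kon] P. Konstantis, *A counting invariant for maps into spheres and for zero loci of sections of vector bundles*, arXiv:1911.03214.

[K1] U. Koschorke, *Vector Fields and Other Vector Bundle Morphisms: A Singularity Approach*, Lecture Notes in Mathematics 847, Springer, 1981.

[K2] U. Koschorke, *Selfcoincidences in higher codimensions*, J. Reine Angew. Math. 576 (2004).

[Ma] K. H. Mayer, *G-invariante Morsefunktionen*, Manuscripta Math. 63 (1989).

[Mc] J. McKay, *Graphs, singularities, and finite groups*, Proc. Sympos. Pure Math. 37 (1980).

[P] L. S. Pontryagin, *Smooth manifolds and their applications in homotopy theory*, Amer. Math. Soc. Transl. (2) 11 (1959).

[Sa] I. Satake, *The Gauss–Bonnet theorem for V-manifolds*, J. Math. Soc. Japan 9 (1957).

[Se] J. Seade, *Singular points of complex surfaces and homotopy*, Topology 21 (1982).

[St] N. Steenrod, *The Topology of Fibre Bundles*, Princeton University Press, 1951.
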